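\documentclass[11pt]{article}
\title{A short proof of continuous cocycle superrigidity for the full shift over a one ended group.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,amscd}

\def\genset{{\mathcal{S}}}
\def\zerow{{\vec{0}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\maketitle

\begin{abstract}
Cohen, extending work of Chung and Jiang, proved that continuous cocycles from the full shift over a one ended group to a discrete group are cohomologous to homomorphisms. We give a simpler proof. Changing one symbol at a time shows that $c(g,x)$ sees $x$ and $gx$ only through a finite window independent of $g$, and the theorem then follows from the cocycle identity around a single square.
\end{abstract}

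\section{Introduction.}
\label{section:intro}

Throughout, $G$ is a finitely generated group, $H$ is a discrete group, and $A$ is a nonempty finite set. We give the full shift $A^G$ its product topology, and let $G$ act on it by $(gx)(v)=x(g^{-1}v)$. We are concerned with the following notions.

\begin{definition}
A continuous map $c:G\times A^G\to H$ is a continuous cocycle if it obeys the cocycle identity $c(gh,x)=c(g,hx)c(h,x)$. It is cohomologous to a homomorphism $\phi:G\to H$ if some continuous $b:A^G\to H$, called a transfer function, satisfies $c(g,x)=b(gx)\phi(g)b(x)^{-1}$ for all $g$ and $x$.
\end{definition}

The theorem below has applications to continuous orbit equivalence (see \cite{li,cj}). It is due to Schmidt \cite{schmidt} for $G=\mathbb{Z}^d$ with $d\geq 2$, to Chung and Jiang \cite{cj} when $G$ has an element of infinite order, and to Cohen \cite[Theorem 1.2]{cohen} in general.

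\begin{theorem}
\label{theorem:mainintro}
Suppose that $G$ has one end. Then any continuous cocycle $c:G\times A^G\to H$ is cohomologous to a homomorphism.
\end{theorem}

Our proof is completed in \S\ref{section:maintheorem}. The proofs in \cite{cj,cohen}, and Jiang's extension to coinduced actions \cite{jiang}, descend from Schmidt's method. They construct $b$ on the finitely supported configurations, as a limit at infinity in $G$. They then show that $b$ is uniformly continuous, by splicing two configurations along the two halves of a line, and extend it to $A^G$. The line comes from an infinite cyclic subgroup in \cite{cj}, and is a biinfinite geodesic in \cite{cohen}. We need no limit, line, splicing or extension: our $b$ is a single value of $c$, defined on all of $A^G$ and continuous by its definition.

\subsection{Outline}
In \S\ref{section:geometry} we record the one standard fact about ends that we use. In \S\ref{section:cocycles} we prove Lemma \ref{lemma:window}, the key step, and in \S\ref{section:maintheorem} we deduce the theorem.

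\paragraph{Proof strategy.} There are two steps.
\begin{itemize}
\item Find a finite $K\subseteq G$ such that, for every $g$, the value $c(g,x)$ is determined by $x|_K$ and $(gx)|_K$ (Lemma \ref{lemma:window}).
\item Fix $t\in G$ moving $K$ and its neighbors off $K$. For a generator $s$, evaluate the cocycle on both sides of $ts=(tst^{-1})t$. The four terms are $b(sx)^{-1}$, $c(s,x)$, $\phi(s)$ and $b(x)^{-1}$ (Theorem \ref{theorem:main}).
\end{itemize}

Two ideas are borrowed. We read $\phi$ off a constant configuration, as in \cite[Definition 4.1]{cohen}, and we expand $c$ along a path which avoids the place where two configurations differ, as in \cite[\S 2.3]{cj} and \cite[Lemmas 3.3, 4.2]{cohen}. What is different here is that the second idea is applied only to configurations differing at \emph{one} site. The obstacle to be avoided then has a fixed size, and this supplies the uniformity for which the earlier proofs needed a line.

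\section{Geometry of one ended groups.}
\label{section:geometry}

\paragraph{Notation and conventions.} Fix a finite generating set $\genset=\genset^{-1}$ of $G$. Let $\Gamma$ be the Cayley graph with vertex set $G$ and an edge from $v$ to $sv$ for each $s\in\genset$. (Inversion identifies $\Gamma$ with the Cayley graph defined by right multiplication.) From now on $G$ is one ended, which means that deleting any ball about the identity from $\Gamma$ leaves exactly one infinite component. In particular, $G$ is infinite.

\begin{lemma}
\label{lemma:fill}
Every finite subset of $G$ lies in a finite set $K$ such that $\Gamma\setminus K$ is connected.
\end{lemma}

\begin{proof}
Take a ball $B$ about the identity containing the given set. Each component of $\Gamma\setminus B$ contains a neighbor of $B$, so there are finitely many components. Let $K$ be the union of $B$ and the finite ones.
\end{proof}

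\section{A window for cocycles over the full shift.}
\label{section:cocycles}

Fix a continuous cocycle $c:G\times A^G\to H$. As $A^G$ is compact and $H$ is discrete, each function $c(g,\cdot)$ depends on only finitely many coordinates. Since $\genset$ is finite, Lemma \ref{lemma:fill} permits the following choice.

\begin{definition}
\label{definition:K}
Let $K\subseteq G$ be a finite set such that $\Gamma\setminus K$ is connected and $x|_K$ determines $c(s,x)$ for every $s\in\genset$.
\end{definition}

\begin{lemma}
\label{lemma:window}
Let $g\in G$ and $x,y\in A^G$. If $x|_K=y|_K$ and $(gx)|_K=(gy)|_K$, then $c(g,x)=c(g,y)$.
\end{lemma}

\begin{proof}
The hypothesis says that $v\notin K$ and $gv\notin K$ whenever $x(v)\neq y(v)$. We may replace $x(v)$ by $y(v)$, one site at a time, at the finitely many sites on which $c(g,\cdot)$ depends. It therefore suffices to treat the case where $x$ and $y$ differ at a single site $v$.

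Join $v$ to $gv$ by a path in $\Gamma\setminus K$. Its vertices are $g_0v,\ldots,g_nv$, where $g_0=1_G$, $g_n=g$, and $g_j=s_jg_{j-1}$ with $s_j\in\genset$. The configurations $g_jx$ and $g_jy$ differ only at $g_jv$, so they agree on $K$. Hence no factor of
$$c(g,x)=c(s_n,g_{n-1}x)\cdots c(s_2,g_1x)\,c(s_1,g_0x)$$
changes when $x$ is replaced by $y$.
\end{proof}

\section{Proof of the main theorem.}
\label{section:maintheorem}

Pick a symbol $0\in A$, and write $\zerow$ for the constant configuration with this value. For $x\in A^G$, let $\overline{x}$ equal $x$ on $K$ and $0$ elsewhere. Put $E:=K\cup\genset K$. Since $G$ is infinite, we may fix $t\in G$ outside the finite set $KE^{-1}$, so that $tE\cap K=\emptyset$.

\begin{definition}
\label{definition:phi}
Set $b(x):=c(t,\overline{x})^{-1}$ and $\phi(g):=c(tgt^{-1},\zerow)$.
\end{definition}

The function $b$ is continuous because it depends only on $x|_K$. As $G$ fixes $\zerow$, the cocycle identity makes $\phi$ a homomorphism. Thus Theorem \ref{theorem:mainintro} is a consequence of the following.

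\begin{theorem}
\label{theorem:main}
The identity $c(g,x)=b(gx)\phi(g)b(x)^{-1}$ holds on all of $G\times A^G$.
\end{theorem}

\begin{proof}
Both sides obey the cocycle identity, so we may assume that $g=s\in\genset$. Given $x$, let $y$ equal $x$ on $K\cup s^{-1}K$ and $0$ elsewhere. Then $y|_K=x|_K$ and $(sy)|_K=(sx)|_K$. The configurations $y$, $sy$, $\overline{x}$ and $\overline{sx}$ are all $0$ outside $E$, so their translates by $t$ are all $0$ on $K$. Applying Lemma \ref{lemma:window} to each side of the square in Figure \ref{figure:square} gives
\begin{align*}
c(s,y)&=c(s,x), & c(tst^{-1},ty)&=c(tst^{-1},\zerow)=\phi(s),\\
c(t,y)&=c(t,\overline{x})=b(x)^{-1}, & c(t,sy)&=c(t,\overline{sx})=b(sx)^{-1}.
\end{align*}
Substituting these values into
$$c(t,sy)\,c(s,y)=c(ts,y)=c(tst^{-1},ty)\,c(t,y)$$
yields $b(sx)^{-1}c(s,x)=\phi(s)b(x)^{-1}$, which is the required identity.
\end{proof}

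\begin{figure}[ht]
$$
\begin{CD}
y @>{s}>> sy\\
@V{t}VV @VV{t}V\\
ty @>>{tst^{-1}}> tsy
\end{CD}
\qquad\qquad\qquad
\begin{CD}
x|_K @>{c(s,x)}>> (sx)|_K\\
@V{b(x)^{-1}}VV @VV{b(sx)^{-1}}V\\
\zerow|_K @>>{\phi(s)}> \zerow|_K
\end{CD}
$$
\caption{The square used in Theorem \ref{theorem:main}. The left copy shows four translates of $y$. The right copy shows their restrictions to $K$, and the value of $c$ along each side.}
\label{figure:square}
\end{figure}

\end{document}
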